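# The fermionic observable away from criticality on general planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beffara and Duminil-Copin used Smirnov's observable to compute the critical point and the correlation length of the Ising model on the square lattice. We show that the observable governs the decay of spin correlations on every planar graph of bounded geometry, without any symmetry or integrability. The Kac–Ward operator has a bounded inverse exactly when the model or its dual has exponentially decaying correlations. At high temperature, spin correlations and this inverse satisfy the same decay bounds. For every doubly periodic ferromagnet above its critical temperature, we deduce the exact correlation length in all directions, and the two-point function up to multiplicative constants.

## Introduction

The critical temperature of the Ising model on the square lattice has been known since the work of Kramers, Wannier and Onsager. Beffara and Duminil-Copin [3] found a short derivation based on the fermionic observable of Smirnov [22]. On a general planar graph, the role of this observable is played by the inverse of the Kac–Ward operator [15].

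Li [13] and Cimasoni and Duminil-Copin [7] located the critical point of doubly periodic models. It is the only temperature at which the Fourier transform of this operator degenerates. Without periodicity, Lis [15, 16, 17] treated isoradial graphs and circle patterns, with couplings prescribed by the geometry. In the isoradial case, he showed that the operator has a bounded inverse above the critical temperature and none at criticality. Our first result describes the invertibility of the operator for arbitrary graphs and couplings of bounded geometry.

Throughout, $G=(V,E)$ is a connected simple graph drawn in the plane with non-crossing straight edges, and $(J_e)$ are coupling constants. We assume that, for some $L\ge1$:

- distinct vertices are at distance at least $1/L$;
- all edges and faces have diameter at most $L$;
- $1/L\le J_e\le L$ for every edge $e$.

Edges are identified with their midpoints, and faces with fixed interior points. A kernel $K$ *decays exponentially* if there are $c,C>0$ with $|K(p,q)|\le C\mathrm e^{-c|p-q|}$ for all $p,q$.

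Let $S(u,v)=\mathbb E_\beta[\sigma_u\sigma_v]$ be the two-point function of the infinite-volume measure with free boundary conditions. Let $S^*(f,g)$ be the two-point function of the dual model, which lives on faces (see Section 1). Set
$$
\beta_-=\sup\{\beta: S\text{ decays exponentially}\},\qquad \beta_+=\inf\{\beta: S^*\text{ decays exponentially}\}.
$$
Let $\beta_c$ be the infimum of those $\beta$ for which $S(u,v)\not\to0$ as $v\to\infty$.

An oriented edge $e\in\vec E$ has an origin $o(e)$, a terminus $t(e)$ and a reversal $\bar e$. Put $x_e=\tanh\beta J_e$. The *Kac–Ward operator* is $T=I-\Lambda$, where
$$
\Lambda(e,e')=x_e\,\mathrm e^{\frac i2\angle(e,e')}\,\mathbf 1_{\{t(e)=o(e'),\ e'\ne\bar e\}}
$$
and $\angle(e,e')\in(-\pi,\pi)$ is the turning angle.

**Theorem 1.** *We have $0<\beta_-\le\beta_c\le\beta_+<\infty$, and*
$$
\{\beta>0:\ T\text{ is not invertible on }\ell^2(\vec E)\}=[\beta_-,\beta_+].
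$$

Thus $T$ is never invertible at $\beta_c$, and if invertibility fails at only one value of $\beta$, that value is $\beta_c$. In general the interval is not a point, and the theorem does not locate $\beta_c$ inside it. For instance, take independent uniform couplings in $\{1,2\}$ on $\mathbb Z^2$. Arbitrarily large homogeneous patches of both kinds occur, so the interval is almost surely the Griffiths region $[\beta_0/2,\beta_0]$, where $\beta_0=\frac12\log(1+\sqrt2)$.

We next turn to the rate of decay. For $\zeta\in\mathbb C^2$, let $T^\zeta(e,e')=\mathrm e^{\zeta\cdot(e'-e)}T(e,e')$. When $T$ is invertible, let $\Omega$ be the connected component of $0$ in $\{h\in\mathbb R^2:T^h\text{ is invertible}\}$.

**Theorem 2.** *Let $\beta<\beta_-$.*

1. *Let $\nu$ be a norm on $\mathbb R^2$ and let $\alpha\ge0$. A bound of the form*
$$
|K(p,q)|\le C(1+|q-p|)^{-\alpha}\mathrm e^{-\nu(q-p)}\quad\text{for all }p,q
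$$
*holds for $K=S$ if and only if one holds for $K=T^{-1}$.*
2. *The set $\Omega$ is the interior of the convex set*
$$
\mathcal W=\Big\{h\in\mathbb R^2:\ \sup_{u,v}\mathrm e^{h\cdot(v-u)}S(u,v)<\infty\Big\}.
$$

Suppose now that $(G,J)$ is invariant under translations by $\mathbb Z^2$, and let $\vec E_0$ be a set of representatives of the oriented edges. Define
$$
\widehat T(\zeta)=\Big(\sum_{n\in\mathbb Z^2}T(e,e'+n)\,\mathrm e^{\zeta\cdot n}\Big)_{e,e'\in\vec E_0},\qquad P(\mathrm e^{\zeta_1},\mathrm e^{\zeta_2})=\det\widehat T(\zeta).
$$
The *amoeba* of the Laurent polynomial $P$ is $\{\operatorname{Re}\zeta:\det\widehat T(\zeta)=0\}$.

**Theorem 3.** *Let $(G,J)$ be $\mathbb Z^2$-periodic and let $\beta<\beta_c$. Then $\Omega$ is the component of $0$ in the complement of the amoeba of $P$. Put*
$$
\tau(a)=\sup_{h\in\Omega}h\cdot a .
$$
*There exist $c,C>0$ such that, for all $u\ne v$,*
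$$
c\,\frac{\mathrm e^{-\tau(v-u)}}{\sqrt{|v-u|}}\le\mathbb E_\beta[\sigma_u\sigma_v]\le C\,\frac{\mathrm e^{-\tau(v-u)}}{\sqrt{|v-u|}} .
$$

On the square lattice with $J\equiv1$, the determinant is proportional to
$$
\sinh2\beta+\frac1{\sinh2\beta}-\cosh\zeta_1-\cosh\zeta_2 .
$$
It has a purely imaginary zero only when $\sinh 2\beta=1$, and the supremum defining $\tau(a)$ is reached where $\sinh h_j=sa_j$ for some $s>0$. This gives both theorems of [3].

Exact correlation lengths are classical for the square, triangular and hexagonal lattices [18, 23]. For general lattices, the description of the Wulff shape by zeros of the free-fermion determinant was put forward in the physics literature by Holzer [10] and by Akutsu and Akutsu [2]. We know of no earlier proof in this generality. The prefactor in Theorem 3 is the Ornstein–Zernike one. It was established in a sharper form in [4] for translation-invariant models on $\mathbb Z^d$, by a method which does not identify $\tau$.

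The observable is easily bounded by spin correlations. The difficulty lies in the converse, since the observable is a sum with signs. In [3] this is handled through massive harmonicity, which is not available on a general graph. We reverse the weights along a line joining two points, so that the signs disappear and the observable becomes a spin correlation. We then undo this change with two resolvent identities. The outcome is an upper bound on the product of a primal and a dual correlation, valid on every finite planar graph (Proposition 2.4).

Observables twisted along a line go back to Kadanoff and Ceva [11] and are central in [6]. Their relation to Kac–Ward matrices is explained in [1, 5], and operators with branch cuts are used extensively in [20]. What is new here is the resulting inequality and its use on general graphs.

Section 1 collects standard facts. Section 2 introduces the observable and proves the inequality. Sections 3, 4 and 5 contain the proofs of the three theorems.

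## 1. Basic properties of the model

The positive constants $c,C$ may change from line to line. They never depend on the points considered or on the finite subgraph. A disc of radius $r\ge1$ meets at most $Cr^2$ vertices, edges and faces of $G$. For standard facts on random-cluster measures, see [9].

### Seams

Let $H$ be a finite connected plane graph with straight edges and positive couplings. For weights $\xi\in\mathbb R^{E(H)}$, set
$$
Z^{u,v}(\xi)=\sum_\omega\prod_{e\in\omega}\xi_e,
$$
where $\omega$ ranges over the sets of edges whose set of odd-degree vertices is $\{u\}\triangle\{v\}$. Write $Z=Z^{u,u}$.

A *seam* from a face $f$ to a face $g$ is the set of edges crossed an odd number of times by a generic curve from $f$ to $g$. The outer face is allowed. For a seam $\gamma$, let $\xi^\gamma$ be obtained from $\xi$ by changing signs on $\gamma$.

Two seams with the same ends differ by the edge boundary of a set $U$ of vertices. The number of edges of $\omega$ in this boundary has the parity of the number of odd vertices of $\omega$ in $U$. Hence
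$$
Z(\xi^\gamma)\text{ and }|Z^{u,v}(\xi^\gamma)|\text{ depend on }\gamma\text{ only through its ends.}\tag{1.1}
$$

### The random-cluster representation

Let $\phi_H$ be the free random-cluster measure with $q=2$ and $p_e=1-\mathrm e^{-2\beta J_e}$. Write $f\overset*\leftrightarrow g$ if $f$ and $g$ are joined by a dual-open path, that is, if no open circuit separates them. Then
$$
S_H(u,v)=\phi_H(u\leftrightarrow v),\qquad S_H^*(f,g)=\phi_H(f\overset*\leftrightarrow g)
$$
are the two-point functions of the Ising model on $H$ and of the Ising model on its dual graph with couplings $-\frac12\log x_e$. For a seam $\gamma$ from $f$ to $g$,
$$
\frac{Z^{u,v}(x)}{Z(x)}=S_H(u,v),\qquad \frac{|Z^{u,v}(x^\gamma)|}{Z(x)}\le\frac{Z(x^\gamma)}{Z(x)}=S_H^*(f,g).\tag{1.2}
$$

Indeed, $Z^{u,v}(x^\gamma)$ is the high-temperature expansion of the model with couplings reversed on $\gamma$ and with $\sigma_u\sigma_v$ inserted. Consider the random-cluster expansion of that model. A configuration with $m$ clusters is compatible with $2^m$ spin assignments if every open circuit meets $\gamma$ an even number of times, and with none otherwise. This condition is the event $f\overset*\leftrightarrow g$, and (1.2) follows from $|\sigma_u\sigma_v|=1$.

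### Infinite volume

Fix finite connected subgraphs $H_N$ increasing to $G$, and declare the edges outside $H_N$ closed. The measures $\phi_{H_N}$ increase to a measure $\phi$, which satisfies the FKG inequality and has uniformly finite energy. We have $S_{H_N}(u,v)\uparrow S(u,v)=\phi(u\leftrightarrow v)$. The functions $S^*_{H_N}$ decrease, and $S^*$ is by definition their limit. Comparison with local events gives
$$
\phi(f\overset*\leftrightarrow g)\le S^*(f,g)\le\phi\big(\text{the dual cluster of }f\text{ has diameter}\ge|f-g|\big).\tag{1.3}
$$

The next two lemmas are standard. We include proofs because no translation invariance is assumed.

**Lemma 1.1.** *The kernel $S$ decays exponentially if and only if $\beta<\beta_-$, and $S^*$ does if and only if $\beta>\beta_+$. Moreover, $\beta_->0$ and $\beta_+<\infty$.*

*Proof.* Let $r>2L$. Let $U$ be the set of vertices within distance $r$ of $u$, and $\partial U$ the set of those having a neighbor outside $U$. The Simon–Lieb inequality [14] states that, for $v\notin U$,
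$$
S(u,v)\le\sum_{y\in\partial U}S_U(u,y)S(y,v),
$$
where $S_U\le S$ is the two-point function of the graph induced by $U$.

Let $\rho_r=\sup_u\sum_{y\in\partial U}S_U(u,y)$. If $\rho_r<1$ for some $r$, iteration gives exponential decay. Conversely, exponential decay implies $\rho_r<1$ for large $r$. Since the sets $U$ have bounded size, $\rho_r$ is continuous in $\beta$. It is also nondecreasing, and it tends to $0$ with $\beta$. This proves the claims on $S$. The same argument applies to the dual Ising model, whose couplings decrease to $0$ as $\beta\to\infty$. ∎

**Lemma 1.2.** *If $\beta<\beta_-$, then $\inf_{f,g}S^*(f,g)>0$. If $\beta>\beta_+$, then $\inf_{u,v}S(u,v)>0$.*

*Proof.* Let $\beta<\beta_-$. An open circuit of diameter at least $r$ surrounding $f$ contains vertices $u,v$ with $|u-v|\ge\max(r,|u-f|)$. Summing $S(u,v)$ over such pairs shows that, for some $r$ independent of $f$, such a circuit exists with probability at most $1/2$.

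All edges within distance $r$ of $f$ are closed with probability bounded below. By FKG, the probability that no open circuit surrounds $f$ is therefore at least some $\delta>0$. By FKG again, and since $\phi$ dominates $\phi_{H_N}$, we get $S^*(f,g)\ge\delta^2$.

Let $\beta>\beta_+$. The same argument, with (1.3), shows that $u$ and $v$ both lie in infinite clusters with probability bounded below. All dual clusters are almost surely finite, so these two clusters coincide. ∎

## 2. The observable and its twisted versions

### Definition of the observable

Let $H$ be finite, as above, and let $T(\xi)$ be its Kac–Ward matrix with weights $\xi$. The Kac–Ward formula states that $\det T(\xi)=Z(\xi)^2$.

We use Lis's formula for the inverse [15, Corollary 1.5]. If $e'\notin\{e,\bar e\}$, then
$$
Z(\xi)\,T(\xi)^{-1}(e,e')=\xi_e\sum_\omega \mathrm e^{\frac i2W(\omega)}\prod_{d\in\omega}\xi_d .\tag{2.1}
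$$
Here $\omega$ ranges over the subsets of $E(H)\setminus\{e,e'\}$ with odd vertices $\{t(e)\}\triangle\{o(e')\}$. The number $W(\omega)$ is the winding of the path which starts along $e$, always takes the leftmost unused edge of $\omega\cup\{e'\}$, and ends along $e'$. Only the second half of $e$ and the first half of $e'$ are present. The remaining entries are
$$
T(\xi)^{-1}(e,\bar e)=0,\qquad Z(\xi)\,T(\xi)^{-1}(e,e)=Z(\xi)\big|_{\xi_e=0}.\tag{2.2}
$$
These are identities between rational functions, so they hold for all real $\xi$ with $Z(\xi)\ne0$.

For a seam $\gamma$, (1.2) gives $0<D_\gamma:=Z(x^\gamma)/Z(x)\le1$. Define the *twisted observable* and the *observable* by
$$
F_H^\gamma=D_\gamma\,T(x^\gamma)^{-1},\qquad F_H=F_H^\emptyset=T(x)^{-1}.
$$

The following lemma is the known interpretation of (2.1) in terms of order and disorder variables [1, 5].

**Lemma 2.1.** *Let $e'\notin\{e,\bar e\}$, and let $\eta$ be a seam from a face bordering $e$ to a face bordering $e'$. Let $\tilde x$ be equal to $x$, except that it vanishes on $e$ and $e'$. Then*
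$$
|F^\gamma_H(e,e')|=x_e\,\frac{|Z^{t(e),o(e')}(\tilde x^{\gamma\triangle\eta})|}{Z(x)} .
$$

*Proof.* By (1.1), and because $\tilde x$ vanishes on $e$ and $e'$, the right-hand side does not depend on the choice of $\eta$. We may thus assume that $\eta$ comes from a simple arc $\lambda$ which joins the midpoints of $e'$ and $e$ and does not meet these two edges elsewhere.

The leftmost rule pairs edges at each vertex without creating crossings. After a small perturbation near the vertices, a configuration $\omega$ in (2.1) therefore consists of a simple path $\Gamma$ from $e$ to $e'$ and of simple loops disjoint from $\Gamma$.

The two ends of $\lambda$ lie on the same side of each loop, so each loop crosses $\lambda$ an even number of times. The number of self-crossings of the closed curve $\Gamma\cup\lambda$ thus has the parity of $|\omega\cap\eta|$.

By Whitney's formula, a closed curve with $m$ self-crossings has winding $2\pi(m+1)$ modulo $4\pi$. Hence $\mathrm e^{iW(\omega)/2}(-1)^{|\omega\cap\eta|}$ does not depend on $\omega$. Insert this in (2.1) with $\xi=x^\gamma$. ∎

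**Lemma 2.2.**

1. *The modulus $|F^\gamma_H(e,e')|$ depends on $\gamma$ only through its ends. It is at most $1$, and it is at most $S_H(t(e),o(e'))$ when $e\ne e'$.*
2. *If $e\neq e'$, then $|F_H(e,e')|\le\max S_H^*(f,g)$, where $f$ borders $e$ and $g$ borders $e'$.*

*Proof.* For $e'\in\{e,\bar e\}$, use (2.2) and (1.1). Otherwise, the first claim follows from Lemma 2.1, (1.1) and the triangle inequality. For the second claim, note that $Z^{u,v}(\tilde x^\eta)$ is the average of $Z^{u,v}(x^{\eta\triangle R})$ over the four subsets $R$ of $\{e,e'\}$. Each $\eta\triangle R$ is a seam between faces bordering $e$ and $e'$, so (1.2) applies. ∎

### Spin correlations as values of the observable

A *corner* is a pair formed by a vertex and an incident face. Fix corners $(u,f)$ and $(v,g)$ with $u\ne v$. Add to $H$ two short pendant edges of weight $1$: an edge $a$ inside $f$ with $t(a)=u$, and an edge $b$ inside $g$ with $o(b)=v$. Seams are drawn so as to avoid them.

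A set of edges whose odd vertices all lie in $H$ contains neither $a$ nor $b$. The sums $Z^{y,z}$ for $y,z\in H$, and the values of $F_H^\gamma$ between edges of $H$, are therefore unchanged. For the same reason, Lemma 2.2(1) still holds when the first argument is $a$ or the second is $b$. Taking $\eta=\gamma$ in Lemma 2.1 gives
$$
|F_H^\gamma(a,b)|=S_H(u,v)\qquad\text{for every seam }\gamma\text{ from }f\text{ to }g.\tag{2.3}
$$

The relations $F_H=I+\Lambda F_H=I+F_H\Lambda$ allow us to remove the pendant edges:
$$
|F_H(a,e')|\le\sum_{o(d)=u}|F_H(d,e')|,\qquad |F_H(e,b)|\le\sum_{t(d)=v}|F_H(e,d)| .\tag{2.4}
$$
Here $e'$ is $b$ or an oriented edge of $H$, $e$ is $a$ or an oriented edge of $H$, and $d$ ranges over oriented edges of $H$.

### Changing the seam

Let $k$ be any face. Set
$$
A(e)=|F_H^{\gamma''}(a,e)|,\qquad B(e)=|F_H^{\gamma'}(e,b)|,
$$
where $\gamma''$ is a seam from $f$ to $g$ and $\gamma'$ is a seam from $g$ to $k$. By Lemma 2.2, these quantities do not depend on the seams, and
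$$
A(e)\le S_H(u,o(e)),\qquad B(e)\le S_H(t(e),v).\tag{2.5}
$$
Sums over a seam run over both orientations of its edges.

**Lemma 2.3.** *For all seams $\gamma$ from $f$ to $k$, $\gamma'$ from $g$ to $k$ and $\gamma''$ from $f$ to $g$,*
$$
S_H(u,v)\,S_H^*(g,k)\le B(a)+2\sum_{e\in\gamma}A(e)B(e),\tag{2.6}
$$
$$
B(e)\le|F_H(e,b)|+2\sum_{e'\in\gamma'}|F_H(e,e')|\,S_H(t(e'),v),\tag{2.7}
$$
$$
A(e)\le|F_H(a,e)|+2\sum_{e'\in\gamma''}|F_H(e',e)| .\tag{2.8}
$$
*In (2.7) and (2.8), $e$ is any oriented edge of $H$. In (2.7), $e=a$ is also allowed.*

*Proof.* Let $\gamma_1,\gamma_2$ be two seams, and let $\Pi$ be the coordinate projection on the oriented edges of $\gamma_1\triangle\gamma_2$. Reversing a weight changes the sign of the two corresponding rows of $\Lambda$, so
$$
T(x^{\gamma_2})=(I-2\Pi)\,T(x^{\gamma_1})+2\Pi .
$$
Multiply by $F_H^{\gamma_2}$ on the left and by $F_H^{\gamma_1}$ on the right:
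$$
D_{\gamma_2}F_H^{\gamma_1}=D_{\gamma_1}F_H^{\gamma_2}(I-2\Pi)+2F_H^{\gamma_2}\,\Pi\,F_H^{\gamma_1}.
$$
We use this identity three times, together with $D_{\gamma_j}\le1$ and (2.5).

- For (2.6), take $\gamma_1=\gamma'$, $\gamma_2=\gamma\triangle\gamma'$ and the entry $(a,b)$. Here $D_{\gamma_1}=S_H^*(g,k)$, and $\gamma_2$ is a seam from $f$ to $g$, so (2.3) applies.
- For (2.7), take $\gamma_1=\gamma'$, $\gamma_2=\emptyset$ and the entry $(e,b)$.
- For (2.8), take $\gamma_1=\emptyset$, $\gamma_2=\gamma''$ and the entry $(a,e)$. ∎

For vertices $y,z$, set
$$
\mathcal F_H(y,z)=\sum_{o(e)=y}\ \sum_{t(e')=z}|F_H(e,e')|,
$$
where $e,e'$ are oriented edges of $H$.

**Proposition 2.4.** *Let $\gamma$ and $\gamma'$ be seams from $f$ to $k$ and from $g$ to $k$. Let $Y$ consist of $u$ and the endpoints of the edges of $\gamma$. Let $Y'$ consist of $v$ and the endpoints of the edges of $\gamma'$. Then*
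$$
S_H(u,v)\,S_H^*(g,k)\le9\sum_{y\in Y}\sum_{z\in Y'}S_H(u,y)\,\mathcal F_H(y,z)\,S_H(z,v).
$$

*Proof.* Put $m(e)=\sum_{z\in Y'}\sum_{t(e')=z}|F_H(e,e')|\,S_H(z,v)$. By (2.7) and (2.4), we have $B(e)\le3m(e)$ for edges of $H$, and $B(a)\le3\sum_{o(e)=u}m(e)$. By (2.5), the right-hand side of (2.6) is then at most $9\sum_{y\in Y}S_H(u,y)\sum_{o(e)=y}m(e)$. ∎

### The observable in the plane

The entries of $F_{H_N}$ are bounded by $1$. For fixed $\beta$, we pass to a subsequence along which they all converge, and we call the limit $F$. Define $\mathcal F$ from $F$ as above. The rows and columns of $T$ have finite support, so
$$
TF=FT=I\tag{2.9}
$$
as infinite matrices.

## 3. Proof of Theorem 1

The argument has three steps.

- We show that $T$ is invertible exactly when $F$ decays exponentially, and that this holds outside $[\beta_-,\beta_+]$.
- We show that decay of $F$ forces the product of a primal and a dual correlation to be exponentially small.
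- We deduce that one of $S$ and $S^*$ decays exponentially throughout the plane.

### Step 1: Invertibility and decay of the observable

If $\beta<\beta_-$ or $\beta>\beta_+$, then $F$ decays exponentially by Lemmas 1.1 and 2.2. By the Schur test it is bounded on $\ell^2$, and by (2.9) it is the inverse of $T$.

The converse direction starts with the argument of Combes and Thomas [8].

**Lemma 3.1.** *Suppose that $T$ is invertible. For every $h\in\Omega$,*
$$
|T^{-1}(e,e')|\le\|(T^h)^{-1}\|\,\mathrm e^{-h\cdot(e'-e)} .
$$
*Moreover, $F=T^{-1}$, and this kernel decays exponentially.*

*Proof.* The family $\zeta\mapsto T^\zeta$ is entire, and $T^{h+i\theta}$ is conjugate to $T^h$ by a diagonal unitary operator. Hence $(T^\zeta)^{-1}$ is holomorphic on the connected open set $\Omega+i\mathbb R^2$. The identity
$$
(T^\zeta)^{-1}(e,e')=\mathrm e^{\zeta\cdot(e'-e)}\,T^{-1}(e,e')
$$
holds on $i\mathbb R^2$, and therefore on this whole set. This proves the bound.

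Since $\Omega$ is a neighborhood of $0$, the kernel $T^{-1}$ decays exponentially. As $F$ has bounded entries, absolute convergence gives $F=(T^{-1}T)F=T^{-1}(TF)=T^{-1}$. ∎

In Steps 2 and 3, we assume that $T$ is invertible.

### Step 2: Primal and dual correlations cannot both be large

Let $(u,f)$ and $(v,g)$ be corners and let $k$ be a face. Suppose that the three distances between $u$, $v$ and $k$ lie in $[n,10n]$. We claim that
$$
S(u,v)\,S^*(g,k)\le C\mathrm e^{-cn}.\tag{3.1}
$$
We may assume that $n$ is large. We apply Lemma 2.3 in $H_N$, with seams that do not depend on $N$.

Given an edge $e$, let $r=\min(|e-v|,|e-k|)$. There is a curve from $g$ to $k$ which stays at distance at least $r-L$ from $e$. It yields a seam $\gamma'$ whose edges are at distance at least $r-2L$ from $e$. We are free to choose this seam separately for each $e$, since $B(e)$ does not depend on it. By (2.7), (2.4) and the exponential decay of $F$,
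$$
\limsup_{N}B(e)\le C\mathrm e^{-c\min(|e-v|,|e-k|)} .
$$
The same argument gives $\limsup_N B(a)\le C\mathrm e^{-cn}$. Using (2.8) in place of (2.7), we also get
$$
\limsup_{N}A(e)\le C\mathrm e^{-c\min(|e-u|,|e-v|)} .
$$

Now let $\gamma$ come from a curve joining $f$ to $k$ in the annulus $\{p:n-L\le|p-v|\le10n+L\}$. This seam has at most $Cn^2$ edges. Each is at distance at least $n-2L$ from $v$, and at distance at least $n/2$ from one of $u$ and $k$.

For each $e\in\gamma$, one of $A(e)$ and $B(e)$ is therefore at most $C\mathrm e^{-cn}$ in the limit, and the other is at most $1$. Inequality (2.6) yields (3.1).

### Step 3: A global alternative

Let $\pi_n(v)$ be the $\phi$-probability that $v$ is connected to a vertex at distance at least $n$ from $v$. Define $\pi_n^*(g)$ in the same way for dual connections. By (1.3),
$$
\pi_n(v)\le\sum_{n\le|u-v|\le n+L}S(u,v),\qquad \pi^*_{3n}(g)\le\sum_{3n\le|k-g|\le3n+2L}S^*(g,k).
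$$
If $(v,g)$ is a corner and $n\ge3L$, then (3.1) applies to all pairs $(u,k)$ in these sums. Thus, uniformly over corners,
$$
\pi_n(v)\,\pi_{3n}^*(g)\le C\mathrm e^{-cn}.\tag{3.2}
$$

Let $n\to\infty$ at one fixed corner. Either the cluster of $v$ is almost surely finite, or the dual cluster of $g$ is almost surely finite. By FKG and connectedness, all primal clusters are almost surely finite in the first case, and all dual clusters are in the second.

Consider the first case, and suppose that the cluster of $u$ has diameter at least $r\ge14L$. The edges between this cluster and the infinite component of its complement are dual to a dual-open circuit surrounding it. So there is a corner $(v,g)$ with $v$ in the cluster and $g$ on the circuit.

Put $\rho=\max(r,|u-v|)$. The cluster of $v$ has diameter at least $\rho$, and the dual cluster of $g$ has diameter at least $\rho-2L$. The events defining $\pi_{\rho/7}(v)$ and $\pi^*_{3\rho/7}(g)$ therefore both occur. The first is increasing and the second is decreasing, so FKG and (3.2) give
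$$
\phi(\text{the cluster of }u\text{ has diameter}\ge r)\le\sum_{(v,g)}C\mathrm e^{-c\max(r,|u-v|)}\le C\mathrm e^{-cr}.
$$
Hence $S$ decays exponentially.

In the second case, the dual cluster of a face $f$ is surrounded by an open circuit which shares a corner $(v,g)$ with it. The same computation, with $\rho=\max(r,|f-g|)$, bounds the tail of its diameter. By (1.3), $S^*$ decays exponentially.

By Lemma 1.1 and Step 1, $T$ is invertible if and only if $\beta<\beta_-$ or $\beta>\beta_+$. Finally, $\beta_-\le\beta_c$ is clear from the definitions, and $\beta_c\le\beta_+$ follows from Lemma 1.2. ∎

## 4. Proof of Theorem 2

Let $\beta<\beta_-$, so that $F=T^{-1}$.

*The lower bound.* Lemma 2.2 gives
$$
|F(e,e')|\le S(t(e),o(e'))\qquad(e\ne e').\tag{4.1}
$$
A bound on $S$ as in part 1 therefore implies the same bound on $T^{-1}$, with another constant.

If $h$ lies in the interior of $\mathcal W$, then (4.1) shows that the kernel $\mathrm e^{h\cdot(e'-e)}F(e,e')$ decays exponentially. By (2.9), it is a bounded inverse of $T^h$. The interior of $\mathcal W$ is convex and contains $0$, so it is contained in $\Omega$.

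*The upper bound.* Let $u\ne v$. Removing the open segment between $u$ and $v$ from the line through them leaves two half-lines. Let $\ell_u$ and $\ell_v$ be the sets of vertices within distance $3L$ of these half-lines.

Choose corners $(u,f)$ and $(v,g)$, and generic curves going from $f$ and $g$ to infinity along the respective half-lines. In $H_N$, these curves define seams from $f$ and $g$ to the outer face $k$, with $Y\subset\ell_u$ and $Y'\subset\ell_v$.

The outer face of $H_N$ contains a face of $G$, so Lemma 1.2 gives $S^*_{H_N}(g,k)\ge\inf S^*>0$. Apply Proposition 2.4 and let $N\to\infty$. Dominated convergence applies, because $\mathcal F_{H_N}$ is uniformly bounded, $S_{H_N}\le S$, and $\sup_u\sum_yS(u,y)<\infty$. We obtain
$$
S(u,v)\le C\sum_{y\in\ell_u}\sum_{z\in\ell_v}S(u,y)\,\mathcal F(y,z)\,S(z,v)\le C\sup_{y\in\ell_u,\ z\in\ell_v}\mathcal F(y,z).\tag{4.2}
$$

Every entry $F(e,e')$ occurring on the right satisfies
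$$
e'-e=s(v-u)+O(1)\qquad\text{for some }s\ge1 .
$$
A bound on $T^{-1}$ as in part 1 therefore implies the same bound on $S$.

Finally, let $h\in\Omega$. If $h\cdot(v-u)\ge0$, then (4.2) and Lemma 3.1 give $S(u,v)\le C_h\mathrm e^{-h\cdot(v-u)}$. If $h\cdot(v-u)<0$, this bound is trivial. So the open set $\Omega$ is contained in $\mathcal W$, and hence in its interior. ∎

## 5. Proof of Theorem 3

By Fourier transform, $T^h$ is invertible exactly when $h$ lies outside the amoeba. This identifies $\Omega$. By [7], $P$ has a zero on the unit torus for exactly one value of $\beta$, so Theorem 1 gives $\beta_-=\beta_c=\beta_+$.

Fix $\beta<\beta_c$. By Theorem 2, the set $\Omega$ is convex and symmetric. It is bounded, since $S(u,v)\ge\mathrm e^{-C|u-v|}$ by finite energy. Thus $\tau$ is a norm.

We need one algebraic input. The polynomial $P$ has real coefficients and defines a possibly singular simple Harnack curve [7, Section 3], as a consequence of [12]. Mikhalkin and Rullgård [19, Theorem 1 and its proof] show that such a polynomial has the following property.

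> **(H)** Over each boundary point of the amoeba there is exactly one zero of $P$. This zero is real, and the gradient of $P$ does not vanish there.

The next lemma is a smooth-point asymptotic of the kind studied in [21]. We give the proof, as we need uniformity in the direction.

**Lemma 5.1.** *For all sufficiently large $n\in\mathbb Z^2$,*
$$
c\,|n|^{-1/2}\mathrm e^{-\tau(n)}\le\max_{e,e'\in\vec E_0}|F(e,e'+n)|\le C\,|n|^{-1/2}\mathrm e^{-\tau(n)} .
$$

*Proof.* Write $Q=\det\widehat T$. By (H), for $h\in\partial\Omega$ the only zero of $Q$ with real part $h$, modulo $2\pi i\mathbb Z^2$, is $\zeta_h=h+i\theta_0$ with $\theta_0\in\{0,\pi\}^2$. By uniqueness and the connectedness of $\partial\Omega$, the vector $\theta_0$ does not depend on $h$. The real function $Q(\cdot+i\theta_0)$ vanishes on $\partial\Omega$ with nonzero gradient, so $\partial\Omega$ is a closed analytic curve.

*Local form of the determinant.* Choose $h\in\partial\Omega$ with $h\cdot n=\tau(n)$. Use orthonormal coordinates whose first axis points along $n$, the outer normal at $h$. For $s\in\mathbb C^2$ near $0$, the implicit function theorem gives
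$$
Q(\zeta_h+s)=R(s)\,\big(\psi(s_2)-s_1\big),
$$
with $R$ and $\psi$ analytic and $R(0)\ne0$. Locally, $\Omega-h$ is the set of real $s$ with $s_1<\psi(s_2)$.

A closed analytic curve contains no segment. By convexity, we thus have $\psi(s_2)=-\kappa s_2^m+O(s_2^{m+1})$ with $\kappa>0$ and $m\ge2$ even.

Suppose that $m\ge4$, and take $s_2=r\mathrm e^{2\pi i/m}$ and $s_1=\psi(s_2)$. Then
$$
\psi(\operatorname{Re}s_2)-\operatorname{Re}s_1=\kappa r^m\big(1-\cos^m(2\pi/m)\big)+O(r^{m+1}),
$$
which is positive for small $r>0$. This gives a zero of $Q$ with real part in $\Omega$, a contradiction. Hence $m=2$. By compactness of $\partial\Omega$, the coefficient $\kappa$ is bounded away from $0$ and $\infty$, and the local estimates below are uniform in $h$.

*The Fourier integral.* Let $F_n$ be the matrix $(F(e,e'+n))_{e,e'\in\vec E_0}$. By Lemma 3.1, the series $\sum_nF_n\mathrm e^{\zeta\cdot n}$ converges absolutely to $\widehat T(\zeta)^{-1}$ when $\operatorname{Re}\zeta\in\Omega$. For small $\varepsilon>0$, it follows that
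$$
F_n=\frac1{4\pi^2}\int_{\mathbb R^2/2\pi\mathbb Z^2}\widehat T(\zeta)^{-1}\mathrm e^{-\zeta\cdot n}\,d\theta,\qquad\zeta=\zeta_h-\varepsilon\frac n{|n|}+i\theta .
$$

Let $\chi$ be a smooth cutoff equal to $1$ near $\theta=0$. Take its support small enough that the factorization holds there, with $R\neq0$ and $\operatorname{Re}\psi(i\theta_2)\ge\kappa\theta_2^2/2$.

By (H), $(1-\chi)\widehat T^{-1}$ remains smooth as $\varepsilon\to0$. Integration by parts shows that its contribution is $O(|n|^{-2}\mathrm e^{-\tau(n)})$.

In the remaining part, write $\widehat T^{-1}=\operatorname{adj}\widehat T/Q$ and
$$
\frac1{\psi(i\theta_2)+\varepsilon-i\theta_1}=\int_0^\infty \mathrm e^{-t(\psi(i\theta_2)+\varepsilon-i\theta_1)}\,dt .
$$
Define
$$
M(\theta)=\chi(\theta)\,\frac{\operatorname{adj}\widehat T(\zeta_h+i\theta)}{R(i\theta)},\qquad \check M(r,\theta_2)=\int_{\mathbb R} M(\theta)\,\mathrm e^{ir\theta_1}\,d\theta_1 .
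$$
The function $\check M$ decays faster than any power of $|r|$, uniformly in $\theta_2$ and $h$. So does its analogue for small $\varepsilon>0$. Integrating first in $\theta_1$ and then letting $\varepsilon\to0$, we find that the remaining part equals
$$
\frac{\mathrm e^{-\zeta_h\cdot n}}{4\pi^2}\int_0^\infty\!\!\int_{\mathbb R}\mathrm e^{-t\psi(i\theta_2)}\,\check M(t-|n|,\theta_2)\,d\theta_2\,dt .
$$

The range $t<|n|/2$ contributes $O(|n|^{-2})$ to the double integral. On the other range, substitute $t=|n|+r$ and $\theta_2=w/\sqrt{|n|}$. The integrand is then dominated by $C\mathrm e^{-\kappa w^2/4}(1+r^2)^{-1}$. By dominated convergence and Fourier inversion, the double integral equals
$$
|n|^{-1/2}\Big(2\pi\sqrt{\pi/\kappa}\;M(0)+o(1)\Big).
$$
This holds along every sequence $n\to\infty$ for which $h$ converges, so the error is uniform in the direction.

Finally, $M(0)\ne0$, because $dQ=\operatorname{tr}(\operatorname{adj}\widehat T\;d\widehat T)$ does not vanish at $\zeta_h$. By compactness, $\|M(0)\|$ is bounded away from $0$ and $\infty$. Since $|\mathrm e^{-\zeta_h\cdot n}|=\mathrm e^{-\tau(n)}$, the lemma follows. ∎

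*The upper bound.* By Lemma 5.1 and periodicity, $T^{-1}$ satisfies the bound of Theorem 2(1) with $\nu=\tau$ and $\alpha=1/2$. Hence so does $S$.

*The lower bound.* After a translation, we may assume that $u\in[0,1)^2$ and $v\in n+[0,1)^2$. For bounded $n$ the claim follows from $S>0$. For large $n$, Lemma 5.1 and (4.1) provide $e,e'\in\vec E_0$ with
$$
S\big(t(e),o(e')+n\big)\ge c\,|n|^{-1/2}\mathrm e^{-\tau(n)} .
$$
By FKG,
$$
S(u,v)\ge S\big(u,t(e)\big)\;S\big(t(e),o(e')+n\big)\;S\big(o(e')+n,v\big).
$$
The two outer factors take finitely many values, all positive. Since $v-u=n+O(1)$, this completes the proof. ∎
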